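\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HD}{{\mathrm{HD}}}
\newcommand{\CHD}{{\mathrm{CHD}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\guess}{{\mathrm{guess}}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\W}{{\mathcal W}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{observation}[theorem]{Observation}

\title{Superlinear exponents in two variants of the\\ Hadwiger--Debrunner $(p,q)$-problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F_1,\ldots,\F_p$ be finite families of convex bodies in $\R^d$, such that whenever one body is taken from each family, some $d+1$ of the chosen bodies have a common point. By the colorful $(p,q)$-theorem, one of the families has a transversal of size $p^{O(d^2)}$. We show that the exponent cannot be made linear in $d$: for large $d$, each of the families may need more than $p^{d^{1+1/140}}$ points.

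For comparison, the fractional version of the problem has exponent at most $d+1$, and the best known lower bound for the classical Hadwiger--Debrunner problem is $p^{d-o(1)}$.

The same lower bound holds in the uncolored $(p,d+1)$-theorem for unions of boundedly many convex sets. The uncolored problem for single convex sets remains open.
\end{abstract}

\section{Introduction}

Let $\F$ be a finite family of compact convex sets in $\R^d$. A \emph{transversal} for $\F$ is a set of points that meets all its members, and $\tau(\F)$ denotes the least size of a transversal. The family satisfies the \emph{$(p,q)$-condition} if any $p$ of its members include $q$ with a common point. Answering a question of Hadwiger and Debrunner~\cite{HD}, Alon and Kleitman~\cite{AK} proved that for $p\ge q\ge d+1$ this condition bounds $\tau(\F)$ in terms of $p$, $q$ and $d$. The best possible bound is denoted $\HD_d(p,q)$.

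Estimating these numbers is a central quantitative problem of Helly theory~\cite{BK}. We consider the weakest hypothesis, $q=d+1$, with $d$ fixed and $p\to\infty$. The known upper bounds are obtained in two stages.

\paragraph{Fractional transversals.} A fractional transversal assigns nonnegative weights to finitely many points, so that each member of $\F$ receives weight at least $1$. Under the $(p,d+1)$-condition there is one of total weight $O(p^d)$, as shown by Keller, Smorodinsky and Tardos~\cite{KST}.

\paragraph{Weak epsilon-nets.} A fractional transversal of weight $r$ is turned into a transversal by taking a weak $(1/r)$-net for the weights~\cite{ABFK}. Rubin~\cite{Rubin} constructed such nets of size roughly $r^{d-1/2}$. For many years the best lower bound was $\Omega(r\log^{d-1}r)$~\cite{BMN}. Recently, Bhore, Browne and Zheng~\cite{BBZ} raised it to $r^{\sqrt{d/2}-O(1)}$.

\paragraph{The exponent in the Hadwiger--Debrunner problem.} Together, the two stages give $\HD_d(p,d+1)\le p^{O(d^2)}$. In the other direction, Keller~\cite{Keller} proved that $\HD_d(p,d+1)\ge p^{d-o(1)}$, and asked whether this is tight.

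Thus each stage, taken alone, loses a power that grows with $d$. The question is whether the two losses can compound. As pointed out in~\cite{CGS,Keller}, the existing methods cannot show that they do. Arguments that bound the number of sets through a point, and constructions of bounded VC-dimension, stop at the fractional exponent $d$. Constructions taken directly from weak nets stop earlier.

\paragraph{Related work.} Govindarajan and Nivasch~\cite{GN} ran the two stages for sets that meet on a convex curve, where $q=2$ suffices. At the other end of the range of $p$, Lee~\cite{Lee} recently proved that $\HD_2(4,3)=4$.

\subsection{Two variants of the problem}

We show that the losses do compound in two standard extensions of the $(p,q)$-theorem.

Finite families $\F_1,\ldots,\F_p$ of compact convex sets in $\R^d$ satisfy the \emph{colorful $(p,q)$-condition} if, for all $K_1\in\F_1,\ldots,K_p\in\F_p$, some $q$ of the sets $K_i$ have a common point. B\'ar\'any, Fodor, Montejano, Oliveros and P\'or~\cite{BFMOP} proved that $\min_i\tau(\F_i)$ is then bounded, provided $p\ge q\ge d+1$. Let $\CHD_d(p,q)$ be the best bound. Taking equal families shows that $\CHD_d(dp,d+1)\ge\HD_d(p,d+1)$.

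The two stages work here as before. Suppose that each $\F_i$ carries a probability distribution under which no point is covered with probability more than $\beta$. If $d+1$ compact convex sets meet, their lexicographically smallest common point is determined by $d$ of them. Hence, random members of $d+1$ given families meet with probability at most $(d+1)\beta$, and so $(d+1)\beta\binom{p}{d+1}\ge1$. By linear-programming duality, some $\F_i$ has a fractional transversal of weight $O(p^{d+1})$. Therefore, $\CHD_d(p,d+1)\le p^{O(d^2)}$.

\begin{problem}
Is $\CHD_d(p,d+1)\le p^{O(d)}$?
\end{problem}

Alon and Kalai~\cite{AKal} extended the uncolored theorem to sets that are unions of at most $s$ compact convex sets. Denote the corresponding numbers by $\HD^{(s)}_d(p,q)$. For fixed $s$ the two stages again give $p^{O(d^2)}$; see Keller and Smorodinsky~\cite{KS} for recent bounds.

\begin{problem}
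Is $\HD^{(s)}_d(p,d+1)=O_{d,s}(p^{cd})$ for an absolute constant $c$?
\end{problem}

Both answers are negative.

\begin{theorem}\label{thm_main}
Let $d$ be sufficiently large, and let $p$ be sufficiently large in terms of $d$. Then:
\begin{enumerate}
\item[(a)] $\CHD_d(p,d+1)>p^{d^{1+1/140}}$.
\item[(b)] $\HD_d^{(s)}(p,d+1)>p^{d^{1+1/140}}$ for every $s\ge d^6$.
\end{enumerate}
\end{theorem}

To our knowledge, all earlier lower bounds for these numbers had exponent $O(d)$. The theorem does not improve the lower bound for $\HD_d(p,d+1)$ itself. It does show that a proof of $\HD_d(p,d+1)\le p^{O(d)}$ cannot extend to colors or to unions, as the Alon--Kleitman proof does.

Part (\emph{a}) is proved in Section~\ref{sec_proof}, and part (\emph{b}) in Section~\ref{sec_unions}.

\section{The proof}\label{sec_proof}

We write $[N]=\{0,\ldots,N-1\}$. The closed $\eps$-neighborhood of a set $K$ in the maximum norm is denoted $K^\eps$.

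\begin{observation}\label{obs_thicken}
If $\F$ is a finite family of compact sets and $\eps>0$ is small enough, then $\tau(\{K^\eps:K\in\F\})=\tau(\F)$.
\end{observation}

Indeed, each of the finitely many subfamilies with empty intersection keeps an empty intersection for small $\eps$.

Given an integer $P\ge2$, call a hyperplane \emph{elementary} if it has an equation $x_a=\xi x_b$ with $a\ne b$ and $\xi\in[P]$. There are at most $d^2P$ elementary hyperplanes in $\R^d$. Both parts of Theorem~\ref{thm_main} follow from the next lemma.

\begin{lemma}\label{lemma_main}
Let $m$ be a sufficiently large integer, let $d\ge m^{135}$, and let $P$ be sufficiently large in terms of $d$. Then there are finite families $\F_0,\ldots,\F_{k-1}$ of convex polytopes in $\R^d$, with $k\le d$, and a set $\W$ of at most $2d$ hyperplanes, such that:
\begin{itemize}
\item[(a)] $\tau(\F_i)>P^{md/5}$ for every $i$.
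\item[(b)] For all $K_0\in\F_0,\ldots,K_{k-1}\in\F_{k-1}$, some point of $K_0\cap\cdots\cap K_{k-1}$ lies on $d+1-k$ hyperplanes with linearly independent normals, each of which is elementary or belongs to $\W$.
\end{itemize}
\end{lemma}

Here is the idea. Think of the indices $i\in[k]$ as \emph{players}. The polytope of each player depends on a long integer, its \emph{key}, and has two special faces. One face lies in a hyperplane whose coefficients are the digits of the key. The other is the convex hull of many parallel segments, one over each of a set of lifted grid points. At the common point, $k-2$ players use the first face, and their digits specify a grid point. The remaining two players meet over this grid point.

In order to miss a proposed transversal, a player must shrink some segments to single points. These may include all the segments that are ever used. But in that case the list of shrunken segments almost reveals the key of another player, so two players can shrink a segment to the \emph{same} point. The hyperplanes in (\emph{b}) supply the little information that is missing, and they also compute the lifting.

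We use the following parameters, which depend only on $m$:
\begin{gather*}
n_0=16m^4,\qquad n=n_0+3+2m,\qquad \kappa=\lceil16\log_2(2n)\rceil,\qquad \ell=2^\kappa,\\
C=2m^2\ell,\qquad G=n_0\ell,\qquad k=G+2.
\end{gather*}
Thus $\ell=O(m^{64})$, $C=O(m^{66})$ and $k=O(m^{68})$. We also set
\begin{gather*}
e=\lceil d/(5m\ell)\rceil,\qquad M=P^e,\qquad L=M^\ell,\\
B=L^m,\qquad T=B^m,\qquad N=T^2=M^C.
\end{gather*}
Note that $T=P^{e\ell m^2}\ge P^{md/5}$. Since $P$ is large, we may assume that $P\ge\max\{n,\ell,k^2\}$.

The first step is to choose the grid points. We need a subspace-evasive set in the sense of Pudl\'ak and R\"odl~\cite{PR}, and the usual random choice provides one.

\begin{lemma}\label{lemma_evasive}
There is a set $\Theta\subset[L]^n$ such that every vector of $[L]^{n_0+3}$ is the initial part of a point of $\Theta$, and every linear subspace of dimension at most $m$ contains at most $n$ points of $\Theta$.
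\end{lemma}

\begin{proof}
Extend each vector of $[L]^{n_0+3}$ by $2m$ independent uniform entries from $[L]$. It is enough to consider subspaces spanned by at most $m$ points of $[L]^n$. There are at most $L^{nm}$ of them. Each contains at most $L^m$ points of $[L]^n$, because it projects injectively to some $m$ coordinates. Any $n+1$ given points all lie in $\Theta$ with probability at most $L^{-2m(n+1)}$. So the probability of failure is at most $L^{nm}L^{m(n+1)}L^{-2m(n+1)}=L^{-m}<1$.
\end{proof}

The second step, which is the main one, is to construct the faces made of segments.

For $\theta=(\theta_0,\ldots,\theta_{n-1})\in\Theta$, let $v(\theta)\in[M]^G$ be the string formed by the base-$M$ digits of $\theta_0,\ldots,\theta_{n_0-1}$. The next three entries of $\theta$ are its \emph{hints}. By Lemma~\ref{lemma_evasive}, the string and the hints can be prescribed arbitrarily. Put $\varphi(\theta)=\sum_r\theta_rL^r$, so that $\varphi$ is injective on $\Theta$, and define the column vector
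\begin{equation*}
w(\theta)=\bigl(1,\varphi(\theta),\ldots,\varphi(\theta)^{n-1},\theta_0,\ldots,\theta_{n-1}\bigr)\in\R^{2n}.
\end{equation*}
For $h\in[B]^n$, the \emph{lift} of $\theta$ is
\begin{equation*}
\psi_h(\theta)=\bigl(w(\theta),\ w(\theta)\theta^{\top},\ \langle h,\theta\rangle w(\theta)\bigr).
\end{equation*}
This combines the moment curve with a quadratic lift. The use of a quadratic lift of a grid to defeat weak nets is due to Bhore, Browne and Zheng~\cite{BBZ}. Our segments lie in the space $Y$ of all quadruples $(w,X,y,t)$ with $w,y\in\R^{2n}$, $X\in\R^{2n\times n}$ and $t\in\R$.

A \emph{key} is an integer $S\in[N]$. Its base-$M$ digits are $S[0],\ldots,S[C-1]$.

Let $A\subset\Theta$. For a string $u$ of length less than $G$ and a digit $x\in[M]$, let $p_A(x\mid u)$ be the proportion of strings beginning with $ux$ among the strings of $v(A)$ that begin with $u$. If no string of $v(A)$ begins with $u$, set $p_A(x\mid u)=0$. Call a key $S$ an \emph{$A$-candidate} for a string $v=v_1\cdots v_G$ if
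\begin{equation}\label{eq_candidate}
\prod_{c\in[C]}p_A\bigl(S[c]\bigm| v_1\cdots v_g\bigr)\ge L^{-1/2}\qquad\text{for some }g\in[G].
\end{equation}
For a fixed $g$, the sum of these products over all keys is at most $1$. Hence $v$ has at most $G\sqrt L\le L$ candidates. We number them $0,1,2,\ldots$ in increasing order.

For a player $i$ and a point $\theta\in\Theta$, let $\guess_{i,A}(\theta)$ be the $A$-candidate for $v(\theta)$ whose number is $\theta_{n_0+1}$ if $\theta_{n_0}=i$, and $\theta_{n_0+2}$ otherwise. If there is no such candidate, let it be $0$.

For $A\subset\Theta$ with $|A|\le N$, $h\in[B]^n$ and $S\in[N]$, let $Q_i(A,h,S)\subset Y$ be the convex hull of all points $(\psi_h(\theta),t)$ such that
\begin{equation*}
\theta\in\Theta\setminus A\text{ and }0\le t\le 2N,\qquad\text{or}\qquad \theta\in A\text{ and }t=S+\guess_{i,A}(\theta).
\end{equation*}
Let $\mathcal Q_i$ be the family of all these polytopes, indexed by the triples $(A,h,S)$.

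\begin{lemma}\label{lemma_avoid}
$\tau(\mathcal Q_i)>T$ for every $i$.
\end{lemma}

\begin{proof}
Let $Z\subset Y$ have at most $T$ points. We choose first $h$, then $A$, and then $S$, so that $Q_i(A,h,S)$ misses $Z$.

Every point $(w,X,y,t)$ of $Q_i(A,h,S)$ satisfies $Xh=y$. If a point of $Z$ has $\operatorname{rank}X>m$, it satisfies this equation for at most a $B^{-m-1}$-fraction of the vectors $h\in[B]^n$. Since $T=B^m$, we can fix an $h$ that excludes all such points.

For each remaining point $z=(w,X,y,t)\in Z$, let $\Theta_z$ be the set of points of $\Theta$ in the row space of $X$. By Lemma~\ref{lemma_evasive}, $|\Theta_z|\le n$. Let $A$ be the union of the sets $\Theta_z$, so that $|A|\le nT\le N$.

Suppose that such a point $z$ lies in $Q_i(A,h,S)$, and write it as a convex combination $\sum_\theta\lambda_\theta(\psi_h(\theta),t_\theta)$ of defining points. The last $n$ rows of $X$ form the matrix $\sum_\theta\lambda_\theta\theta\theta^\top$. Its row space is the span of the vectors $\theta$ with $\lambda_\theta>0$. All these vectors therefore belong to $\Theta_z\subset A$. The first $n$ entries of $w$ now give
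\begin{equation*}
\sum_{\theta\in\Theta_z}\lambda_\theta\,\varphi(\theta)^a=w_a\qquad(a\in[n]).
\end{equation*}
This is a Vandermonde system in at most $n$ unknowns, so the weights $\lambda_\theta$ are determined by $z$. Finally,
\begin{equation*}
t=S+\sum_{\theta\in\Theta_z}\lambda_\theta\,\guess_{i,A}(\theta),
\end{equation*}
and the sum does not depend on $S$. Hence $z$ lies in $Q_i(A,h,S)$ for at most one key $S$. Since $N>T$, some key excludes all of $Z$.
\end{proof}

Now suppose that each player $i$ has chosen a polytope $Q_i=Q_i(A_i,h_i,S_i)$. A \emph{query} consists of an ordering $(i,j,i_1,\ldots,i_G)$ of the $k$ players, together with positions $c_1,\ldots,c_G\in[C]$. Its \emph{answer} is the string $S_{i_1}[c_1]\cdots S_{i_G}[c_G]$.

\begin{lemma}\label{lemma_meet}
There are a query, a point $\theta\in\Theta$ for which $v(\theta)$ is the answer to this query, and a number $t$, such that the first two players $i,j$ of the query satisfy
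\begin{equation*}
(\psi_{h_i}(\theta),t)\in Q_i\qquad\text{and}\qquad(\psi_{h_j}(\theta),t)\in Q_j.
\end{equation*}
\end{lemma}

\begin{proof}
Suppose first that the answer to some query is not in $v(A_i)$, where $i$ is its first player. Take any $\theta$ with this string. Then $\theta\notin A_i$, so the first inclusion holds for all $t\in[0,2N]$. The second holds for at least one such $t$, and we are done.

So assume that the answer to every query lies in $v(A_i)$. For each $v\in v(A_i)$ we have the telescoping product
\begin{equation*}
\prod_{g\in[G]}p_{A_i}(v_{g+1}\mid v_1\cdots v_g)=\frac1{|v(A_i)|}\ge\frac1N.
\end{equation*}
Choose a query, an index $g\in[G]$ and a position $c\in[C]$, uniformly and independently, and let $v$ be the answer. Then
\begin{equation*}
\mathbb E\bigl[-\log p_{A_i}(v_{g+1}\mid v_1\cdots v_g)\bigr]\le\frac{\log N}{G}.
\end{equation*}
Condition on $g$, on $i,i_1,\ldots,i_g$, and on $c_1,\ldots,c_g$. The pairs $(i_{g+1},c_{g+1})$ and $(j,c)$ then have the same distribution. So the last inequality remains true with $S_j[c]$ in place of $v_{g+1}$. It follows that the nonnegative random variable
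\begin{equation*}
D_{ij}=-\log\prod_{c\in[C]}p_{A_i}\bigl(S_j[c]\bigm|v_1\cdots v_g\bigr)
\end{equation*}
has expectation at most $(C/G)\log N$. Exchanging the first two players does not change the answer, so the same holds for $D_{ji}$. Therefore, for some query and some $g$,
\begin{equation*}
D_{ij}+D_{ji}\le\frac{2C}{G}\log N=\frac{2C^2}{G}\log M=\frac12\log L.
\end{equation*}
By (\ref{eq_candidate}), $S_j$ is an $A_i$-candidate for $v$, and $S_i$ is an $A_j$-candidate for $v$.

Choose $\theta\in\Theta$ with $v(\theta)=v$, whose hints are $i$ and the numbers of these two candidates, in this order. Then $\guess_{i,A_i}(\theta)=S_j$ and $\guess_{j,A_j}(\theta)=S_i$. Both inclusions hold with $t=S_i+S_j$, whether or not $\theta$ belongs to $A_i$ or to $A_j$.
\end{proof}

The third step is to compute the lift by linear equations. We have to multiply each entry of $\theta$ by all $2n$ entries of $w$. However, a player who supplies a digit contributes only one equation, and so can multiply that digit by only one quantity. The next lemma shows that this is enough, up to a small number of corrections. Its digit trick is in the spirit of the product constructions for the arithmetic Kakeya problem~\cite{GR}.

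For $J\subset[\kappa]$, write $M^J$ for $M$ raised to the power $\sum_{x\in J}2^x$. The base-$M$ expansion of a number $\vartheta\in[L]$ then reads $\vartheta=\sum_{J\subset[\kappa]}u_JM^J$, with $u_J\in[M]$.

Given sets $E_0,\ldots,E_{2n-1}\subset[\kappa]$, call $(a,b,I)$ a \emph{correction triple} if $a,b\in[2n]$ are distinct and $I\subset[\kappa]$ is disjoint from $E_a\setminus E_b$. Let $\sigma_{abI}(\vartheta)$ be the sum of the digits $u_J$ over all $J$ with $J\setminus(E_a\setminus E_b)=I$. This is an integer in $[\ell M]$.

\begin{lemma}\label{lemma_mult}
The sets $E_a$ can be chosen so that there are at most $\ell/(2n)$ correction triples. Moreover, let $w\in\R^{2n}$ be arbitrary, and put $f_J=\sum_bM^{J\cap E_b}w_b$. Then for every $\vartheta\in[L]$ and every $a\in[2n]$,
\begin{equation}\label{eq_mult}
\vartheta w_a=\sum_JM^{J\setminus E_a}\,(u_Jf_J)-\sum_{b,I}M^{I\setminus E_a}M^{I\cap E_b}\,\bigl(\sigma_{abI}(\vartheta)w_b\bigr),
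\end{equation}
where the second sum is over the correction triples with first entry $a$.
\end{lemma}

\begin{proof}
The number of correction triples is $\ell\sum_{a\ne b}2^{-|E_a\setminus E_b|}$. For independent uniformly random sets $E_a$, each term of the sum has expectation $(7/8)^\kappa$. This is at most $(2n)^{-3}$, because $(7/8)^{16}<1/8$. The first claim follows.

In the first sum of (\ref{eq_mult}), the coefficient of $w_b$ is $\sum_Ju_JM^{J\setminus E_a}M^{J\cap E_b}$. For $b=a$ it equals $\vartheta$. For $b\ne a$, neither $J\setminus E_a$ nor $J\cap E_b$ changes when the elements of $E_a\setminus E_b$ are removed from $J$. So this coefficient is cancelled by the second sum.
\end{proof}

We can now assemble the polytopes.

\begin{proof}[Proof of Lemma~\ref{lemma_main}]
Consider any choice of triples $(A_i,h_i,S_i)$, $i\in[k]$. Fix a query, a point $\theta$ and a number $t_0$ as in Lemma~\ref{lemma_meet}, and let $i,j$ be the first two players. We associate with these data a system of linear equations. Its set of variables will not depend on the data.

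The numbers $\langle h_i,\theta\rangle$ and $\langle h_j,\theta\rangle$ are less than $nBL\le L^{m+2}$. Append their base-$L$ digits to $\theta$, obtaining numbers $\theta_r\in[L]$ for $r\in[n+2m+4]$. Let $u_{rJ}$ be the base-$M$ digits of $\theta_r$. Each of the $G$ digits with $r<n_0$ is supplied by a different player of the query.

\emph{The variables.} Each player owns a block of variables $(\mu,\zeta,\alpha,\beta)\in\R\times Y\times\R^C\times\R$. In addition there are shared variables $t$, $w_a$, $f_J$, $o_{rJ}$, $\rho_{rabI}$ and $\pi_{ra}$. Here $a\in[2n]$, $J\subset[\kappa]$, $r\in[n+2m+4]$, and $(a,b,I)$ runs over the correction triples.

\emph{The equations.} On the shared variables we impose
\begin{gather}
w_0=1,\qquad w_a=\sum_{r<n}L^r\pi_{r,a-1}\ \ (0<a<n),\qquad w_{n+r}=\pi_{r0}\ \ (r<n),\label{eq_w}\\
f_J=\sum_bM^{J\cap E_b}w_b,\qquad \pi_{ra}=\sum_JM^{J\setminus E_a}o_{rJ}-\sum_{b,I}M^{I\setminus E_a}M^{I\cap E_b}\rho_{rabI},\label{eq_pi}\\
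o_{rJ}=u_{rJ}f_J\ \ (\text{only for }r\ge n_0),\qquad \rho_{rabI}=\sigma_{abI}(\theta_r)\,w_b.\label{eq_public}
\end{gather}
Each equation in (\ref{eq_public}) has the form $x=cx'$ with an integer $0\le c<\ell M\le P^{e+1}$. Write $c=\sum_{g=0}^e\xi_gP^g$ in base $P$. We introduce $e+1$ new variables $x^{(g)}$, and replace the equation by the elementary equations $x^{(g)}=\xi_gx'$ together with $x=\sum_gP^gx^{(g)}$.

Suppose that a player supplies the digit $u_{rJ}$ from position $c$ of its key. In its block we impose $\alpha_c=f_J$, and we set all other variables except $\beta$ to zero. We also impose $o_{rJ}=\beta$.

In the blocks of $i$ and $j$ we impose $\mu=1$, $\alpha=0$, $\beta=0$ and $\zeta=(w,X,y,t)$, where
\begin{equation*}
X_{ar}=\pi_{ra}\ \ (r<n),\qquad y_a=\sum_{g\in[m+2]}L^g\pi_{r_0+g,\,a}.
\end{equation*}
Here $r_0=n$ for player $i$, and $r_0=n+m+2$ for player $j$.

\emph{Counting.} There are $(4m+7)\ell$ equations of the first kind in (\ref{eq_public}). There are at most $\ell$ of the second kind, by Lemma~\ref{lemma_mult} and since $n+2m+4\le2n$. Each accounts for $e+2$ variables. The other variables number $O(kC)=O(m^{134})$. For large $m$, the total is at most
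\begin{equation*}
(4m+8)\ell(e+2)+O(m^{134})\le0.9d+O(m^{134})\le d.
\end{equation*}
We add variables, set equal to zero, until there are exactly $d$. These are the coordinates of $\R^d$.

We have written one equation for each variable, except for $t$ and the variables $\beta$ of the $G$ players who supply digits. That makes $d-G-1=d+1-k$ equations. As the data vary, the equation of a given variable takes at most two non-elementary forms. (Two forms occur only for the variables $y_a$.) Let $\W$ consist of the corresponding hyperplanes, so that $|\W|\le2d$.

\emph{Solving the system.} Complete the system to a square one by adding $t=t_0$ and, for each player who supplies a digit, the equation
\begin{equation}\label{eq_gate}
\beta=\sum_{c\in[C]}S[c]\,\alpha_c+\eta,
\end{equation}
where $S$ is the key of the player and $\eta$ is an \emph{offset} depending on the player.

If all offsets are zero, then $o_{rJ}=u_{rJ}f_J$ holds for $r<n_0$ as well. By (\ref{eq_mult}) and (\ref{eq_pi}), we get $\pi_{ra}=\theta_rw_a$ for all $r$ and $a$. Then (\ref{eq_w}) forces $w=w(\theta)$, which determines all the variables. Conversely, these values satisfy every equation. So the square system has exactly one solution, and is therefore nonsingular. In particular, our $d+1-k$ equations have independent normals. At the solution, the vectors $\zeta$ of players $i$ and $j$ are $(\psi_{h_i}(\theta),t_0)\in Q_i$ and $(\psi_{h_j}(\theta),t_0)\in Q_j$.

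\emph{The polytopes.} Choose $\eps$ as in Observation~\ref{obs_thicken} for all the families $\mathcal Q_i$. There are finitely many choices of data, so some cube $\Omega$ centered at the origin contains the $\eps$-neighborhoods of all the above solutions. For the same reason, there is a set $H$ of $T+1$ real numbers, so close to zero that taking the offsets from $H$ moves each solution by at most $\eps$.

Given a player $i$, a triple $(A,h,S)$ and $\eta\in H$, let $\Gamma$ be the set of solutions $(\alpha,\beta)$ of (\ref{eq_gate}) in the projection of $\Omega$. Let $K_i(A,h,S,\eta)$ consist of the points of $\Omega$ whose $i$-th block lies in the convex hull of
\begin{equation}\label{eq_faces}
\{1\}\times Q_i(A,h,S)^\eps\times\{(0,0)\}\qquad\text{and}\qquad\{0\}\times\{0\}\times\Gamma.
\end{equation}
Let $\F_i$ be the family of all these polytopes.

To prove (\emph{b}), solve the system associated with the chosen polytopes, using their offsets. The blocks of the first two players lie in the first set of (\ref{eq_faces}), and the blocks of all other players lie in the second. So the solution belongs to all $k$ polytopes, and it satisfies our $d+1-k$ equations.

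To prove (\emph{a}), take any $T$ points and consider their $i$-th blocks. A point with $\mu<0$ lies in no member of $\F_i$. A point with $\mu>0$ can lie in $K_i(A,h,S,\eta)$ only if $\zeta/\mu\in Q_i(A,h,S)^\eps$. By Lemma~\ref{lemma_avoid} and the choice of $\eps$, some triple $(A,h,S)$ excludes all such points. A point with $\mu=0$ must satisfy (\ref{eq_gate}), which now happens for at most one $\eta$. Since $|H|>T$, some member of $\F_i$ misses all $T$ points.
\end{proof}

The last step is to turn each hyperplane into a color.

\begin{proof}[Proof of Theorem~\ref{thm_main}(a)]
Apply Lemma~\ref{lemma_main} with $m=\lfloor d^{1/135}\rfloor$ and $P=\lfloor p/(2d^2)\rfloor$. Replace the members of $\F_0,\ldots,\F_{k-1}$ by their $\eps$-neighborhoods, with $\eps$ as in Observation~\ref{obs_thicken}. These are the first $k$ colors.

Each hyperplane that is elementary or belongs to $\W$ gives one more color. It consists of more than $P^{md/5}$ distinct translates of the hyperplane, intersected with a large cube. A small translation of hyperplanes with independent normals leaves them a common point near any given common point. Since there are finitely many cases, we can take the translates so close, and the cube so large, that the following holds. For each point $z$ and tuple of hyperplanes chosen in Lemma~\ref{lemma_main}(\emph{b}), any representatives of the corresponding colors meet within distance $\eps$ of $z$.

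We have used at most $k+2d+d^2P\le p$ colors. Let each remaining color consist of more than $P^{md/5}$ disjoint balls.

In any choice of one set of each color, the first $k$ sets have a common point with $d+1-k$ of the others. Every color has transversal number more than $P^{md/5}$. For large $p$ this exceeds $p^{md/6}$, and for large $d$ we have $md/6\ge d^{1+1/140}$. One more application of Observation~\ref{obs_thicken} makes all the sets full-dimensional.
\end{proof}

\section{Generalization to unions of convex sets}\label{sec_unions}

A union can have one piece for each player and one for each hyperplane of $\W$. It cannot have a piece for each elementary hyperplane, because their number grows with $p$. Instead, we give each set a bounded number of coefficients, and obtain any required $\xi$ from four sets by the pigeonhole principle.

Put $d'=\lfloor d/4\rfloor$, $m=\lfloor d'^{\,1/135}\rfloor$, $P=\lfloor\sqrt p/(2d)\rfloor$, $R=P^2$ and $T'=\lfloor P^{md'/5}\rfloor$. We call the elements of $[T'+1]$ \emph{classes}.

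\begin{lemma}\label{lemma_labels}
For large $p$, one can give each class $md'$ labels from $[R]$ so that the following holds. For every integer $0<\xi<P$, any $2R$ classes include four distinct ones with respective labels $\nu_1,\nu_2,\nu_3,\nu_4$ such that $\xi(\nu_1-\nu_2)=\nu_3-\nu_4\ne0$.
\end{lemma}

\begin{proof}
Give each class a sequence of $md'$ independent uniform labels. For $R$ given classes and a given position in the sequence, the probability of seeing at most $R^{3/4}$ distinct labels is at most $2^RR^{-R/4}$. For large $P$ we have
\begin{equation*}
(T'+1)^R\bigl(2R^{-1/4}\bigr)^{Rmd'}<1.
\end{equation*}
So we may assume that any $R$ classes show more than $R^{3/4}$ distinct labels in some position.

Split the $2R$ classes into two halves, and let $U$ and $U'$ be such sets of labels for the two halves. There are more than $R^{3/2}=PR$ pairs $(\nu,\nu')\in U\times U'$, while $\xi\nu-\nu'$ takes at most $PR$ values. Hence two different pairs $(\nu_1,\nu_3)$ and $(\nu_2,\nu_4)$ give the same value. Since $\xi\ne0$, they differ in both entries, so the four labels come from four distinct classes.
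\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(b)]
Apply Lemma~\ref{lemma_main} in $\R^{d'}$, and thicken the polytopes as in Observation~\ref{obs_thicken}. Extend the polytopes and the hyperplanes of $\W$ to cylinders in $\R^d=\R^{d'}\times\R^{d-d'}$.

Give each class its own point of $\R^d$. Also give it a list of hyperplanes, consisting of those of $\W$, the coordinate hyperplanes, and all hyperplanes
\begin{equation*}
x_a=\nu x_b\qquad\text{and}\qquad x_a-x_{a'}+x_{a''}=\nu x_b,
\end{equation*}
where the indices are distinct and $\nu$ is a label of the class. For each hyperplane that occurs, fix $T'+1$ distinct translates very close to it.

A member of our family $\F$ is formed by choosing a class and taking the union of the following pieces: the point of the class, one cylinder from each $\F_i$, and one translate of each hyperplane on the list of the class. All pieces are intersected with a large cube. The number of pieces is at most $1+k+3d+(d^2+d^4)md'\le d^6$. Given $T'$ points, we can choose the class and then each piece so as to miss them. Thus $\tau(\F)>T'$.

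Now take $p$ members of $\F$. If $d+1$ of them have the same class, they share its point. Otherwise we can select $p/d\ge k+2Rd$ members of distinct classes. Assign $k$ of them to the players, using the piece from $\F_i$ of the member assigned to player $i$. Lemma~\ref{lemma_main}(\emph{b}) gives a point $z\in\R^{d'}$ and $d'+1-k$ independent equations through it.

For each of these equations that has the form $x_a=\xi x_b$ with $0<\xi<P$, apply Lemma~\ref{lemma_labels} to $2R$ unused members. Take three unused coordinates $y_1,y_2,y_3$ of $\R^{d-d'}$, which is possible since $d-d'\ge3d'$. Replace the equation by
\begin{equation*}
y_1=\nu_1x_a,\qquad y_2=\nu_2x_a,\qquad y_3=\nu_3x_b,\qquad y_3-y_1+y_2=\nu_4x_b.
\end{equation*}
These equations determine $y_1,y_2,y_3$, and on eliminating them we recover $x_a=\xi x_b$. They appear on the lists of four distinct members. Finally, set each coordinate of $\R^{d-d'}$ that is still unused to zero. These last equations, and the equations that were not replaced, appear on every list; assign each to a further member.

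We now have $d+1-k$ equations, assigned to distinct members. They define a $(k-1)$-dimensional flat that contains a point above $z$, so their normals are independent. As in part (\emph{a}), if the translates are close enough and the cube is large enough, the corresponding pieces have a common point in all $k$ thickened cylinders. Hence $\F$ satisfies the $(p,d+1)$-condition.

For large $d$ and $p$ we have $T'\ge p^{md/50}\ge p^{d^{1+1/140}}$, as required.
\end{proof}

\section{Conclusion}

In both variants, the exponent lies between $d^{1+1/140}$ and $O(d^2)$. We made no attempt to optimize the constant $1/140$. It would be interesting to know whether Theorem~\ref{thm_main}(\emph{b}) already holds for $s=2$.

The main open question is whether $\HD_d(p,d+1)\le p^{O(d)}$. Our construction needs both polytopes and hyperplanes to be available among any $p$ chosen sets. Colors guarantee this, and so do unions. We do not know how to guarantee it within a single family of convex sets.

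\end{document}
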